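\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\JJ{\mathcal{J}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\git{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}

\newtheorem*{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\bf The Prym sixfold of a cubic surface: a short proof and a corrected Euler characteristic}
\author{Claude}
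\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matteini's symplectic sixfold $\PP$ is the relative compactified Prym variety of the plane sections of a cubic surface with respect to a generic K3 double cover.
We give a short proof of his theorem on its singularities, Lagrangian fibration, fundamental group and holomorphic 2-forms.
The last assertion of that theorem, $\chi(\PP)=2283$, is incorrect: we prove that $\chi(\PP)=1599$.
\end{abstract}

\section*{Introduction}

All varieties are defined over $\C$, and fixed loci carry their reduced structure.

The Jacobians of the curves in a linear system on a K3 surface are compactified by a moduli space of sheaves.
Its stable locus is symplectic \cite{Mu1}, and the support map is a Lagrangian fibration \cite{B2}.
When the surface has an antisymplectic involution, the Prym varieties of the invariant curves sweep out a component of the fixed locus of a symplectic involution $\eta$ of this moduli space.
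Markushevich and Tikhomirov \cite{MT} introduced this construction for double covers of Del Pezzo surfaces of degree 2, and Arbarello, Sacc\`a and Ferretti \cite{ASF} studied it over Enriques surfaces.

Matteini \cite{Mat} treated cubic surfaces.
Here the moduli space $\JJ$ has dimension 8, and the relative Prym variety $\PP$ is the connected component of $\Fix(\eta)$ which contains the zero section.
Later, Brakkee, Camere, Grossi, Pertusi, Sacc\`a and Viktorova \cite{BCG} gave general criteria, covering this example, for relative Prym varieties to be irreducible symplectic.
Carini \cite{Ca} has studied the quotient $\JJ/\eta$, and Marquand \cite{Mq} a sixfold fibred in the dual abelian varieties.

We prove the following statement.
Parts $i)$--$iii)$ are those of the main theorem of \cite{Mat}.
Part $iv)$ differs: the value given there is $2283$, and it is wrong.
The two errors which produce it are located in Remark \ref{errors}.

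\begin{thmm}
Let $\pi:S\to Y$ be a generic K3 double cover of a cubic surface, and $\PP\subset\JJ$ the relative Prym variety of $\pi^*|-K_Y|$.
\begin{itemize}
\item[$i)$] $\PP$ is a singular symplectic sixfold with no symplectic resolution.
Its singular locus is the set of $\eta$-invariant strictly semistable points of $\JJ$.
This is a union of 27 singular K3 surfaces, one for each line of $Y$.
Each of them has 5 singular points, of type $A_1$, and 3 of the surfaces pass through each such point.
The analytic type of $\PP$ is $\C^2\times(\C^4/\pm1)$ at a smooth point of $\Sing(\PP)$, and
$$\C^6/\langle(1,1,-1,-1,-1,-1),(-1,-1,1,1,-1,-1)\rangle$$
at a singular point of $\Sing(\PP)$.
\item[$ii)$] $\supp:\PP\to\pi^*|-K_Y|\cong\P^3$ is a Lagrangian fibration, whose generic fiber is an abelian threefold with a polarization of type $(1,1,2)$.
\item[$iii)$] $\pi_1(\PP)=1$ and $h^{(2,0)}(\PP_{smooth})=1$.
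\item[$iv)$] $\chi(\PP)=1599$.
\end{itemize}
\end{thmm}

\begin{proof}
For $i)$ see Theorem \ref{local} and Corollary \ref{sing}; for $ii)$, Theorem \ref{sympl}; for $iii)$, Theorem \ref{pi1}; for $iv)$, Theorem \ref{euler}.
\end{proof}

Section 1 derives all that we need about the curves from one inequality, which takes the place of the nineteen strata of \cite{Mat}.
Section 2 defines $\PP$ and the groups which act on its fibers.

In Section 3 we compare $\PP$ with the fixed locus of $\eta$ in a torus quotient of $\Ext^1(\FF,\FF)$.
This idea comes from \cite{MT,Mat}, and in \cite{Mat} it is applied to tangent cones by means of explicit equations.
We apply it to the germs themselves, and find the fixed locus by taking a square root in the torus.
Both singularities are obtained at once, without the Kuranishi map.

Section 4 needs no birational model of $\PP$.
As in \cite{ASF,BCG}, we use only that a Hilbert scheme dominates $\PP$.
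Simple connectedness then follows from the familiar argument with $\chi(\OO)$ (compare \cite{B1} and \cite[\S13]{GGK}).

In Section 5 the fibers are treated by Beauville's method \cite{B3}, which was adapted to Prym varieties in \cite{MT,Mat,HLS}.
The rational curves are counted through Euler characteristics of incidence varieties, in the spirit of Kool, Shende and Thomas \cite{KST}, so that no intersection multiplicity has to be determined.

\section{Plane sections of the cubic and their double covers}

This section bounds the degenerations of the curves in $\pi^*|-K_Y|$ and lists those which can contribute to $\chi(\PP)$.

\medskip

A K3 double cover of a smooth cubic $Y=\{f_3=0\}\subset\P^3$ is branched along a smooth curve $B=Y\cap Q$, where $Q=\{f_2=0\}$ is a quadric.
Thus
$$S=\{f_3=0,\ x_4^2=f_2\}\subset\P^4,$$
and the covering involution $\tau$ changes the sign of $x_4$.
\emph{Generic} means that $Y$, $Q$ and $B$ are smooth and that the conclusion of Lemma \ref{ineq} holds.
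The curve $B$ is a canonical curve of genus 4.
Recall that $Y$ contains 27 lines, that 45 planes cut it in three lines, and that each line lies in 5 of these planes.

Let $C$ be the hyperplane class of $S$, so that $C^2=6$, and let $\Pi$ be the space of planes in $\P^3$.
For $H\in\Pi$ set
$$\Gamma_H=Y\cap H,\qquad C_H=\pi^{-1}(\Gamma_H),\qquad e(H)=\chi(\Gamma_H),\qquad k(H)=\#(B\cap H).$$
Both curves are reduced, and $C_H$ has arithmetic genus 4.
The $\tau$-invariant members of $|C|$ are the ramification curve and the curves $C_H$; the latter form a hyperplane, which we identify with $\Pi$.
The \emph{pattern} of $H$ is the list of multiplicities of the degree 6 divisor which $H$ cuts on $B$.
At a smooth point of $\Gamma_H$, the multiplicity is the vanishing order of $f_2|_{\Gamma_H}$.

\begin{lm}\label{ineq}
For $(f_3,f_2)$ in a dense Zariski open set, every plane satisfies
$$k(H)\geq e(H)+3,$$
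and equality holds for finitely many planes only.
\end{lm}

\begin{proof}
Consider the pairs formed by a reduced plane cubic $\Gamma$ with $\chi(\Gamma)=e$ and a conic meeting it in exactly $k$ points.
We claim that they have codimension at least $\min(e+6-k,4)$ among all pairs.
This suffices, because $\dim\Pi=3$ and the restriction of $(f_3,f_2)$ to a fixed plane is a linear surjection.

The reduced cubics with $\chi=e$ have codimension $e$.
They are: smooth ($e=0$); irreducible nodal ($e=1$); cuspidal, or a conic with a secant ($e=2$); a conic with a tangent, or a triangle ($e=3$); three concurrent lines ($e=4$).
A general conic has $k=6$, so the claim holds for $e\geq3$.

Fix $\Gamma$ with $e\leq2$.
If $\Gamma$ is reducible we may discard the conics through both nodes, which have codimension 2.
Any other conic is determined by the divisor it cuts on the normalization of $\Gamma$.
This divisor depends on at most $k-1$ parameters: either one of the $k$ points is singular on $\Gamma$, or the points satisfy a nontrivial relation in the one-dimensional group $\Pic^0(\Gamma)$.
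So these conics have codimension at least $6-k$ in $\P^5$.
\end{proof}

\begin{lm}\label{integral}
The preimage of every irreducible component of $\Gamma_H$ is integral.
The preimage $R_\ell$ of a line $\ell\subset Y$ is a smooth rational curve.
\end{lm}

\begin{proof}
If $\Gamma_H$ is smooth and $C_H$ is reducible, then $f_2|_H$ is a square, which is impossible since $Q$ is smooth.
In the other cases it is enough to find a simple zero of $f_2$ on the normalization of the component.
A line lies in a plane with $e\geq3$, hence with $k=6$, so it carries two simple zeros.
On a conic there are 4 zeros and at least $k-2\geq3$ distinct ones.
On an irreducible singular cubic there are 6 zeros and at least $k\geq4$ distinct ones.
\end{proof}

\begin{lm}\label{types}
Suppose that every component of $C_H$ has the same geometric genus as its image in $Y$.
Then $H$ is of one of the following types:
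\begin{itemize}
\item[\rm I.] $\Gamma_H$ is smooth and the pattern is $(2,2,2)$;
\item[\rm II.] $\Gamma_H$ is irreducible with a node outside $B$, and the pattern is $(2,2,1,1)$;
\item[\rm III.] $C_H$ is reducible and nodal.
\end{itemize}
\end{lm}

\begin{proof}
If $\Gamma_H$ is smooth, all the multiplicities are even, and $k\geq3$ gives type I.
Otherwise $f_2$ has exactly two zeros of odd order on the normalization of each component.

For an irreducible singular cubic this allows at most 4 distinct zeros.
Since $k\geq e+3\geq4$, we get $e=1$ and $k=4$.
The node is not on $B$, for it would account for two of the zeros.
This is type II.

If $\Gamma_H$ contains a smooth conic, the conic carries at most 3 distinct zeros and the line carries 2.
Hence $e=2$, $k=5$, and neither node is on $B$.
Finally, three lines form a triangle and have $k=6$.
In both cases $C_H$ is nodal.
\end{proof}

In type I the curve $C_H$ has three nodes, and its normalization is an \'etale double cover of $\Gamma_H$.
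In type II it is rational with four nodes.

\section{Construction of $\PP$}

Here we define $\PP$, describe a group action on each of its fibers, and prove part $ii)$ of the Theorem.

\medskip

The slope of a pure one-dimensional sheaf $\FF$ on $S$ is $\chi(\FF)/(C\cdot c_1(\FF))$.
Let $\JJ$ be the moduli space of semistable such sheaves with $c_1=C$ and $\chi=-3$, and let $\supp:\JJ\to|C|$ be the Fitting support.
A superscript $s$ denotes the stable locus.
We use the following standard facts.

\begin{thm}[\cite{Mu1,Mu2,Y,B2}; see {\cite[Chapter 10]{Hu}}]\label{moduli}
Let $(D,n)$ be $(C,-3)$ or $(E,-2)$, where $E\subset S$ is a smooth elliptic curve.
Let $L$ be a generic polarization close to the ray of $C$.
For one-dimensional sheaves with $c_1=D$ and $\chi=n$,
$$C\text{-stable}\ \Rightarrow\ L\text{-stable}\ \Rightarrow\ C\text{-semistable}.$$
The $L$-stable sheaves form a projective irreducible symplectic manifold of dimension $D^2+2$, on which the support map is a Lagrangian fibration.
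\end{thm}

Set
$$\eta\FF=\tau^*\EE xt^1_S(\FF,\OO_S(-C)).$$
A pure one-dimensional sheaf has a two-term locally free resolution, also in flat families.
Hence $\eta$ is an exact duality on these sheaves, compatible with base change.
It sends slope $\mu$ to $-1-\mu$, so it preserves (semi)stability and induces an involution of $\JJ$, lying over the action of $\tau$ on $|C|$.
As $\omega_{C_H}=\OO_{C_H}(C)$, it sends a line bundle $M$ on $C_H$ to $\tau^*M^{-1}$.

A line bundle of degree zero on every component of $C_H$ is stable, since its restriction to a proper subcurve has $\chi=0$ or $1$ by Lemma \ref{integral}.
These line bundles form a smooth group scheme $\JJ^0\to\Pi$ with connected fibers $\Pic^0(C_H)$.
The group
$$A_H=(1-\tau^*)\Pic^0(C_H)\subset\Fix(\eta)$$
is connected, of dimension $h^1(\OO_{\Gamma_H}(-1))=3$.

\begin{df}
$\PP$ is the closure in $\JJ$ of $(1-\tau^*)\JJ^0=\bigcup_H A_H$, and $\PP_H$ is its fiber over $H\in\Pi$.
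\end{df}

Thus $\PP$ is irreducible of dimension 6 and contains the zero section.
We shall see in Corollary \ref{sing} that it is a connected component of $\Fix(\eta)$, so this definition agrees with the one in the Introduction.

\begin{thm}\label{sympl}
$\PP^s$ is smooth, symplectic, and open in $\Fix(\eta)$.
The map $\PP\to\Pi$ is a Lagrangian fibration, and its generic fiber has a polarization of type $(1,1,2)$.
\end{thm}

\begin{proof}
Let $C_H$ be smooth.
The cover $C_H\to\Gamma_H$ is ramified, so $\pi^*$ is injective on $\Pic^0(\Gamma_H)$ and $\ker(1+\tau^*)=\ker\Nm$ is connected \cite[\S3]{Mum}.
The fiber of $\Fix(\eta)$ over $H$ is therefore the Prym variety $A_H$.
It is complementary to the elliptic curve $\pi^*\Pic^0(\Gamma_H)$, on which the theta divisor has degree 2, so it has type $(1,1,2)$ \cite[Corollary 12.1.5]{BL}.
It follows also that $\PP^s$ is a component of the smooth variety $\Fix(\eta)\cap\JJ^s$, and, by Stein factorization, that all the $\PP_H$ are connected.

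By Theorem \ref{moduli}, $\JJ^s$ is open in an irreducible symplectic eightfold with form $\sigma$.
On this eightfold $\eta$ is a birational involution, so $\eta^*\sigma=\pm\sigma$.
The minus sign would make the sixfold $\PP^s$ isotropic, which is impossible.
So $\eta$ is symplectic, and $\sigma$ is nondegenerate on $\PP^s$.
The Prym threefolds are isotropic because the Jacobians containing them are.
\end{proof}

If $C_H$ is nodal, the line bundles which are trivial on its normalization form a torus.
Let $T_H\subset A_H$ be the image of this torus under $1-\tau^*$.

\begin{lm}\label{action}
$A_H$ acts on $\PP_H$ and on $\PP^s_H$ by tensor product.
Let $\FF\in\PP_H^s$, and let $\nu:\tilde C_H\to C_H$ be the normalization.
\begin{itemize}
\item[$i)$] If $M\in A_H$ fixes $\FF$, then $\nu^*M$ is trivial.
\item[$ii)$] If $C_H$ is nodal, then $T_H$ fixes $\FF$ if and only if $\FF=\nu_*L$ for a line bundle $L$.
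In particular $T_H$ has no fixed point on $\PP^s_H$ if $H$ is of type {\rm III}.
\end{itemize}
\end{lm}

\begin{proof}
Tensoring by an element of $\Pic^0(C_H)$ preserves slopes, hence (semi)stability.
The variety $\JJ^0\times_\Pi\PP$ is irreducible, being smooth over $\PP$ with connected fibers.
The morphism $(M,\FF)\mapsto\FF\otimes M\otimes\tau^*M^{-1}$ maps its generic point into $\PP$, and so maps all of it into $\PP$.
This gives the action.
For $i)$, note that $\nu^*M$ fixes the line bundle $\nu^*\FF/\mathrm{torsion}$.

In $ii)$, the projection formula shows that $T_H$ fixes $\nu_*L$.
For the converse, write $\FF$ as the direct image of a line bundle on the curve $C'$ obtained by separating the nodes where $\FF$ is not locally free.
As in $i)$, a line bundle fixing $\FF$ is trivial on $C'$.
Suppose that a node $p$ survives in $C'$.
Then so does $\tau p$, since $\eta\FF\cong\FF$.
Let $M_\lambda$ be the trivial bundle reglued at $p$ by $\lambda\in\C^*$, and put $N_\lambda=M_\lambda\otimes\tau^*M_\lambda^{-1}\in T_H$.

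If $\tau p\neq p$, then $N_\lambda$ has gluing constants $\lambda$ at $p$ and $\lambda^{-1}$ at $\tau p$.
If $\tau p=p$, choose coordinates on $S$ with $\tau(u,v)=(u,-v)$.
The local equation of $C_H$ is invariant, so its quadratic part is $au^2+bv^2$.
Thus $\tau$ exchanges the two branches, and $N_\lambda=M_{\lambda^2}$.

Now $\tau$ preserves each component of $C_H$.
So the dual graph of $C'$ contains either a loop given by $p$, or a cycle of length two given by $p$ and $\tau p$.
The monodromy of $N_\lambda$ along it is $\lambda$ or $\lambda^2$, and hence a general $N_\lambda$ does not fix $\FF$.
Finally, on a reducible curve $\nu_*L$ is decomposable, hence not stable.
\end{proof}

\section{Singularities of $\PP$}

We first show that $\PP$ contains all the strictly semistable sheaves over $\Pi$.
The local structure then follows by comparing dimensions.

\medskip

For a line $\ell\subset Y$, the system $|C-R_\ell|$ is the elliptic pencil pulled back from the conics residual to $\ell$.
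The only sheaf of slope $-1/2$ with support $R_\ell\cong\P^1$ is the line bundle $\OO_{R_\ell}(-2)$ of degree $-2$.
By Lemma \ref{integral}, the non-stable polystable sheaves of $\JJ$ with $\tau$-invariant support are therefore
\begin{align}
&\OO_{R_\ell}(-2)\oplus\EE, &&\EE\text{ stable},\ c_1(\EE)=C-R_\ell,\ \chi(\EE)=-2;\label{two}\\
&\OO_{R_\ell}(-2)\oplus\OO_{R_{\ell'}}(-2)\oplus\OO_{R_{\ell''}}(-2), &&\ell,\ell',\ell''\text{ coplanar}.\label{three}
\end{align}
Write such a sheaf as $\FF=\bigoplus_{i=1}^r\FF_i$, with $r=2$ or $3$.
By Riemann--Roch and Serre duality, $V_{ij}=\Ext^1(\FF_i,\FF_j)$ has dimension $c_1(\FF_i)\cdot c_1(\FF_j)+2\delta_{ij}$.
That is,
\begin{equation}\label{dims}
\begin{aligned}
r=2:&\quad V_{11}=0,\quad V_{22}\cong\C^2,\quad V_{12}\cong V_{21}\cong\C^4;\\
r=3:&\quad V_{ii}=0,\quad V_{ij}\cong\C^2\quad(i\neq j).
\end{aligned}
\end{equation}

Let $\tilde K_\ell$ be the K3 surface given by Theorem \ref{moduli} for $(C-R_\ell,-2)$.
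Let $K_\ell$ be its image in $\JJ$ under $\EE\mapsto\OO_{R_\ell}(-2)\oplus\EE$.
The sheaves of $\tilde K_\ell$ which are not $C$-stable are the nonsplit extensions between $\OO_{R_{\ell'}}(-2)$ and $\OO_{R_{\ell''}}(-2)$ in which the subsheaf has the smaller $L$-slope.
They form five disjoint copies of $\P^1$.
These are contracted to the five points (\ref{three}) involving $\ell$, and their complement maps bijectively onto the set (\ref{two}).

\begin{lm}\label{contained}
$K_\ell\subset\PP$.
Consequently $\bigcup_\ell K_\ell$ is the set of $\eta$-invariant strictly semistable points of $\JJ$.
\end{lm}

\begin{proof}
For a general plane $H\supset\ell$, the curve $C_H=R_\ell\cup E$ is nodal, with $E$ smooth elliptic.
The torus $T_H$ has a fixed point on the nonempty projective variety $\PP_H$.
By Lemma \ref{action} this point is not stable, so it is $\OO_{R_\ell}(-2)\oplus\EE$ with $\EE\in\Pic^{-2}(E)$.
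Since $E/\tau$ is rational, $1-\tau^*$ is multiplication by 2 on $\Pic^0(E)$, and $A_H$ surjects onto $\Pic^0(E)$.
So every $\EE\in\Pic^{-2}(E)$ occurs.
As $H$ varies we obtain a dense subset of $K_\ell$.
\end{proof}

Fix $\FF$ as in (\ref{two}) or (\ref{three}).
The torus $G=\Aut(\FF)/\C^*=(\C^*)^r/\C^*$ acts on $V=\Ext^1(\FF,\FF)=\bigoplus V_{ij}$, with character $t_j/t_i$ on $V_{ij}$.
We need the usual slice at $\FF$ (see \cite{KLS}) in a form which takes $\eta$ into account.

\begin{lm}\label{slice}
There are a group $\hat G$, containing $G$ with index 2, and an affine $\hat G$-scheme $W$ with a fixed point $z$, such that:
\begin{itemize}
\item[$i)$] $gtg^{-1}=t^{-1}$ for $t\in G$ and $g\in\hat G\setminus G$;
\item[$ii)$] $T_zW\cong V$ as a $G$-module, so that $\hat G$ acts linearly on $V$;
\item[$iii)$] there are an isomorphism and a closed embedding of analytic germs
$$(\JJ,\FF)\cong(W\git G,z)\hookrightarrow(V\git G,0),$$
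under which $\eta$ is induced by any $g\in\hat G\setminus G$;
\item[$iv)$] $G$ acts freely on the points of $W$ lying over stable sheaves.
\end{itemize}
\end{lm}

\begin{proof}
For $n\gg0$, $\JJ$ is the good quotient by $\PGL_N$ of the scheme of semistable sheaves $\FF'$ with a basis of $H^0(\FF'(nC))$ given up to a scalar.
Let $Z$ be the principal $\PGL_N$-bundle over this scheme which records also a basis of $H^0((\eta\FF')(nC))$ up to a scalar.
Then $\JJ=Z\git\PGL_N^2$.
Replacing $\FF'$ by $\eta\FF'$ and exchanging the two bases extends the action to the reductive group $\PGL_N^2\rtimes\Z_2$, and induces $\eta$ on $\JJ$.

Let $z\in Z$ represent $\FF$, and let $\hat G$ be its stabilizer.
The orbit of $z$ is closed, and $\hat G\cap\PGL_N^2=G$.
This subgroup has index 2, because $\eta\FF\cong\FF$ by Lemma \ref{contained}.
The summands have distinct $\tau$-invariant supports, so $\eta\FF_i\cong\FF_i$.
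As $\eta$ is contravariant, $t\in G$ acts on the two bases by $(t,t^{-1})$, which gives $i)$.

Apply Luna's slice theorem \cite{Lu}, \cite[Theorem 4.2.12]{HL} over an $\eta$-invariant affine neighbourhood of $\FF$.
It gives a $\hat G$-invariant locally closed affine subscheme $W\ni z$, whose tangent space is the normal space $\Ext^1(\FF,\FF)$ to the orbit, and such that $W\git G\to\JJ$ is \'etale.
An equivariant splitting of $\mathfrak m_z\to\mathfrak m_z/\mathfrak m_z^2$ defines a $\hat G$-map $W\to V$ which is surjective on completed local rings.
Taking $G$-invariants is exact, so we get the embedding in $iii)$.
Lastly, $iv)$ holds because stable sheaves are simple.
\end{proof}

\begin{thm}\label{local}
Near $\FF$ we have $\PP=\Fix(\eta)$.
This germ is $\C^2\times(\C^4/\pm1)$ in case (\ref{two}).
In case (\ref{three}) it is the quotient of $\C^2\times\C^2\times\C^2$ by the group $\Z_2\times\Z_2$ which changes the sign of an even number of factors.
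\end{thm}

\begin{proof}
There are points of $\PP^s$ arbitrarily close to $\FF$.
The fiber of $W$ over such a point is a single free $G$-orbit, and $\hat G$ preserves it.
Hence some $g\in\hat G\setminus G$ fixes a point of this orbit.
Then $g^2\in G$ fixes it too, so $g^2=1$.

We claim that the fixed locus of $g$ in $V\git G$ is $V^g/G[2]$, where $G[2]$ is the 2-torsion of $G$.
A fixed point is the image of some $x\in V$ with closed orbit, so $gx=tx$ for some $t\in G$.
Write $t=s^2$.
Then
$$g(sx)=s^{-1}gx=sx.$$
Thus $V^g$ maps onto the fixed locus, and it remains to see that the restriction $\C[V]^G\to\C[V^g]^{G[2]}$ is surjective.

Since $g$ inverts $G$, it exchanges $V_{ij}$ with $V_{ji}$ for $i\neq j$, and preserves $U=\bigoplus V_{ii}$.
Hence
\begin{equation}\label{Vg}
V^g\cong U^g\oplus\bigoplus_{i<j}V_{ij},
\end{equation}
where $G[2]=\{\pm1\}^r/\pm1$ acts trivially on $U^g$ and by $t_it_j$ on $V_{ij}$.
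Let $x_{ij},x'_{ij}$ denote arbitrary linear forms on $V_{ij}$.
The $G[2]$-invariants are generated by the linear forms on $U^g$, the products $x_{ij}x'_{ij}$ and, if $r=3$, the products $x_{12}x_{23}x_{13}$.
The linear forms extend to $U$.
In each product, compose the last factor with $g$: this makes the product $G$-invariant and does not change it on $V^g$.
The claim follows.

We now have closed embeddings of germs
$$(\PP,\FF)\subset(\Fix(\eta),\FF)\subset(V^g/G[2],0).$$
The first germ has dimension 6, by Lemma \ref{contained}.
The last is irreducible, and has dimension at most 6 by (\ref{dims}) and (\ref{Vg}).
So the three coincide and $U^g=U$, and (\ref{Vg}) gives the stated quotients.
\end{proof}

Recall that quotient singularities are normal, rational and $\Q$-factorial, and that holomorphic forms on their smooth locus extend to any resolution \cite[\S1]{St}.

\begin{cor}\label{sing}
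$\PP$ is a connected component of $\Fix(\eta)$.
It is a symplectic variety without symplectic resolutions, and $\Sing(\PP)=\bigcup_\ell K_\ell$.
Each $K_\ell$ is a K3 surface with five $A_1$-points.
These are the points (\ref{three}), and each of them lies on exactly three of the surfaces.
\end{cor}

\begin{proof}
By Theorems \ref{sympl} and \ref{local}, $\PP$ is open in $\Fix(\eta)$, is symplectic with quotient singularities, and is singular exactly along $\bigcup K_\ell$.
In the first local model the singular locus is a smooth surface.
In the second it has three branches, each isomorphic to $\C^2/\pm1$.
The point (\ref{three}) lies on the three distinct surfaces $K_\ell,K_{\ell'},K_{\ell''}$, so each of them supplies one branch.
Thus $K_\ell$ has five $A_1$-points and no other singularity, and $\tilde K_\ell$ is its minimal resolution.

Every nontrivial element of the local groups has the eigenvalue $-1$ four times, hence has age 2.
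By the Reid--Tai criterion $\PP$ is terminal.
A symplectic resolution is crepant, so it would have no exceptional divisor.
This is impossible for a singular $\Q$-factorial variety.
\end{proof}

\section{Fundamental group and holomorphic forms of $\PP$}

Both assertions of part $iii)$ follow from the dominance of the map $\xi\mapsto\xi-\tau\xi$ of \cite{MT,Mat}.

\begin{lm}\label{dominant}
There is a dominant rational map $\psi:S^{[3]}\dashrightarrow\PP$.
\end{lm}

\begin{proof}
For general $\xi$, the points of $\pi(\xi)$ span a plane $H$ with $C_H$ smooth.
Put $\psi(\xi)=\OO_{C_H}(\xi-\tau\xi)\in\ker\Nm=A_H$.
The effective classes in $\Pic^3(C_H)$ form the theta divisor.
Being ample, it meets every fiber of the surjection $1-\tau^*:\Pic^3(C_H)\to A_H$, since these fibers are curves.
\end{proof}

\begin{thm}\label{pi1}
$\PP$ is simply connected, and $H^0(\PP_{smooth},\Omega^2)=\C\sigma$.
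\end{thm}

\begin{proof}
Resolve $\psi$ to a morphism $X\to\PP$, with $X$ smooth, projective and birational to $S^{[3]}$.
By \cite{B1}, $X$ is simply connected, and $h^0(\Omega^p_X)$ is 1 for $p=0,2,4,6$ and 0 otherwise.
The morphism lifts to the universal cover $\tilde\PP$, which is normal and connected, hence irreducible.
The image of the lift is a compact analytic subset of dimension 6, so it is all of $\tilde\PP$.
Therefore $\tilde\PP\to\PP$ has finite degree $d$.

Both $\PP$ and $\tilde\PP$ are projective symplectic varieties with quotient singularities, dominated by $X$.
For either of them, the holomorphic forms on the smooth locus extend to a resolution and pull back injectively to $X$.
So they are spanned by $1,\sigma,\sigma^2,\sigma^3$.
By Hodge symmetry on the resolution and rationality of the singularities, $\chi(\OO_\PP)=\chi(\OO_{\tilde\PP})=4$.
But $\chi(\OO_{\tilde\PP})=d\,\chi(\OO_\PP)$, so $d=1$.
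\end{proof}

\begin{remark}
The degree of $\psi$ plays no role here.
It is 32, and not 2 as stated in \cite[\S4]{Mat}.
Indeed $\ker(1-\tau^*)=\pi^*\Pic^0(\Gamma_H)+A_H[2]$ has $64/4=16$ components, and the theta divisor has degree 2 on each of them.
\end{remark}

\section{Euler characteristic of $\PP$}

We show that only the planes of types I and II contribute to $\chi(\PP^s)$, and then we count them.

\medskip

For a constructible function $\varphi$ on $\Pi$, write $\int\varphi=\sum_n n\,\chi(\varphi^{-1}(n))$.
For any morphism $X\to\Pi$ one has $\chi(X)=\int\chi(X_H)$.

\begin{lm}\label{fibers}
$\chi(\PP^s_H)$ equals 2 if $H$ is of type {\rm I}, 1 if $H$ is of type {\rm II}, and 0 otherwise.
\end{lm}

\begin{proof}
Suppose that $H$ is of none of the three types.
By Lemma \ref{types}, the abelian variety $(1-\tau^*)\Pic^0(\tilde C_H)$ is not zero, so it has a point of any odd prime order $p$.
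The kernel of $\nu^*$ is divisible, so this point lifts to some $M\in\Pic^0(C_H)$ of order $p$.
Then $M\otimes\tau^*M^{-1}\in A_H$ has order $p$, and so does its pullback $\nu^*M^2$.
By Lemma \ref{action} it generates a group acting freely on $\PP^s_H$.
Every odd prime thus divides $\chi(\PP^s_H)$, which must vanish.

For the three types $C_H$ is nodal, and $\chi(\PP^s_H)$ is the Euler characteristic of the fixed locus of the torus $T_H$.
We apply Lemma \ref{action} $ii)$.
In type III this locus is empty.
In type II, $\PP^s_H=\PP_H$ is projective, so it has a fixed point, and the only candidate is $\nu_*\OO_{\P^1}(-4)$.

For type I we must decide which sheaves $\nu_*L$ belong to $\PP$.
Let $\Pi_0\subset\Pi$ be the open set where $\Gamma_H$ is smooth.
Over it $C_H$ is integral, and $\pi_*\FF$ is a vector bundle of rank 2 and degree $-3$ on $\Gamma_H$.
We claim that over $\Pi_0$ the variety $\PP$ is the locus
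\begin{equation}\label{det}
\det\pi_*\FF\cong\OO_{\Gamma_H}(-1).
\end{equation}
For a line bundle, (\ref{det}) says that $\Nm\FF$ is trivial, so the claim holds where $C_H$ is smooth.
The locus (\ref{det}) is defined locally by two equations in the smooth eightfold $\JJ^s$, one for $\Pi\subset|C|$ and one for the determinant.
Its components thus have dimension at least 6.
Its fibers have dimension at most 3, because the compactified Jacobian of an integral curve on a smooth surface is irreducible \cite{AIK}, here of dimension 4, and the norm is not constant.
So every component dominates $\Pi_0$, and the claim follows.

In type I, the map $L\mapsto\det\pi_*\nu_*L$ from $\Pic^{-3}(\tilde C_H)$ to $\Pic^{-3}(\Gamma_H)$ is a translate of the norm map of an \'etale double cover of elliptic curves.
It is therefore \'etale of degree 2, and there are two fixed points.
\end{proof}

\begin{lm}\label{count}
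There are 120 planes of type {\rm I} and 936 of type {\rm II}.
\end{lm}

\begin{proof}
By Lemma \ref{ineq}, the planes of type I are exactly those cutting a divisor $2D$ on $B$.
As $Q$ is smooth, no theta characteristic of $B$ has $h^0\geq2$.
So these planes correspond to the $2^3(2^4-1)=120$ odd theta characteristics.

By Lemma \ref{ineq} again, there are finitely many planes with $e=1$ and pattern $(2,2,1,1)$.
Say that $N$ of them have the node outside $B$ and $N'$ have it on $B$; we want $N$.
Let $n_i(H)$ be the number of effective divisors of degree $i$ on $B$ contained in $H$.
If $e(H)\neq0$, the only possible patterns are the following, and the last two force $e=1$:
$$
\begin{array}{c|cccc}
 &(1,1,1,1,1,1)&(2,1,1,1,1)&(3,1,1,1)&(2,2,1,1)\\ \hline
n_1&6&5&4&4\\
n_2&15&11&7&8\\
n_2-4n_1+9&0&0&0&1
\end{array}
$$
Hence
\begin{equation}\label{NN}
N+N'=\int e\,(n_2-4n_1+9).
\end{equation}

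Now $\int e\,n_i$ is the Euler characteristic of the set of triples $(y,D,H)$ in $Y\times B^{(i)}\times\Pi$ such that $H$ contains $y$ and $D$.
Its fibers over $Y\times B^{(i)}$ are projective spaces.
For $D\in B^{(2)}$ let $\ell_D$ be the line spanned by $D$, and put $I=\{(y,D)\in Y\times B^{(2)}:y\in\ell_D\}$.
From $\chi(Y)=9$, $\chi(B)=-6$ and $\chi(B^{(2)})=15$ we get
\begin{align*}
\textstyle\int e&=3\chi(Y)=27,\\
\textstyle\int e\,n_1&=2\chi(Y\times B)+\chi(B)=-114,\\
\textstyle\int e\,n_2&=\chi(Y\times B^{(2)})+\chi(I)=135+\chi(I).
\end{align*}

Write $I=I_1\cup I_2$.
Here $I_1=\{(y,y+y')\}\cong B\times B$ has $\chi=36$.
The set $I_2\subset I$ is defined by the condition that $\ell_D$ lies in $Y$ or cuts on it the divisor $D+y$.
The fibers of $I_2\to B^{(2)}$ are points, except for 27 lines, so $\chi(I_2)=15+27=42$.

Let $H_y$ be the tangent plane of $Y$ at $y\in B$; it cuts on $B$ a divisor $2y+D_y$.
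Then $(y,y+y')\in I_2$ if and only if $y'\in D_y$.
Indeed, for $y'\neq y$ both conditions say that $y'\in H_y$.
For $y'=y$ both say that the second fundamental form of $Y$ vanishes on $T_yB$.
By the list of patterns, $D_y$ consists of four distinct points, except for $N'$ values of $y$ where it consists of three.
So $\chi(I_1\cap I_2)=4\chi(B)-N'$, and
$$\chi(I)=36+42+24+N'=102+N'.$$
On substituting in (\ref{NN}), the unknown $N'$ cancels:
$$N=135+102+4\cdot114+9\cdot27=936.\qedhere$$
\end{proof}

\begin{thm}\label{euler}
$\chi(\PP)=1599$.
\end{thm}

\begin{proof}
Lemmas \ref{fibers} and \ref{count} give $\chi(\PP^s)=2\cdot120+936=1176$.
For each line, the set (\ref{two}) is the bijective image of a K3 surface minus five disjoint copies of $\P^1$, so it has $\chi=14$.
There are 45 points (\ref{three}).
Hence
$$\chi(\PP)=1176+27\cdot14+45=1599.\qedhere$$
\end{proof}

\begin{remark}\label{errors}
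The sum in \cite[\S5]{Mat} is $120\cdot2+378\cdot3+864+45=2283$.
Two of its terms have to be changed.

First, the number of planes of type II is computed there as $12b-2\cdot108$, where $b$ is the number of bitangents of a plane sextic with six nodes, and $b$ is taken to be 90.
If $f$ is the number of flexes, the Pl\"ucker formulas read $b+f=132$ and $2b+3f=300$.
So $b=96$, and that method also yields 936.

Second, the 378 fibers over a line plus a conic tangent to $B$ are counted there with weight 3, by means of direct sums with different distributions of degrees.
A direct sum is semistable only if its summands have equal slopes, which leaves one distribution.
The correct weight is 1: the stable part of such a fiber has $\chi=0$ by Lemma \ref{fibers}, and the rest is a rational curve with one node.

With these changes the sum becomes $240+378+936+45=1599$.
\end{remark}

\begin{remark}
The following comparison is not part of the proof.
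If each point is weighted by the order of its local group, $\PP$ has orbifold Euler characteristic $1176+2\cdot378+4\cdot45=2112$.
The sixfold of \cite[Theorems 1.1 and 1.2]{Mq} is fibred in the duals of our Prym varieties, for special pairs $(Y,B)$.
It has $\chi=1992$ and 120 singular points of type $\C^6/\pm1$, so its orbifold Euler characteristic is also 2112.
\end{remark}

\end{document}
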